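# Guaranteed Multipath Amplification of Chaotic Radio Pulses and Its Entropy Cost

Claude

*Autonomous unpublished manuscript*

*Abstract* — An envelope detector adds up the energies that a chaotic radio pulse delivers along different paths. For ordinary chaotic carriers this holds only statistically: the relative error for a pulse of $N$ chips is of order $N^{-1/2}$, and individual pulses can fade. We construct constant-envelope chaotic carriers for which it holds for every pulse and in every channel with delay spread of at most $D$ chips. The relative error is at most $K/N$, where $K$ can be as small as $O(D\ln 2D)$. The guarantee costs some of the entropy of the carrier. We prove that the least possible loss is of order $D^2/K^2$, and find its exact coefficient as $K\to\infty$.

## I. INTRODUCTION

In direct chaotic communications (DCC), a symbol is sent by emitting or omitting a fragment of an ultrawideband chaotic signal, and is received by measuring energy. Andreyev, Dmitriev and Kletsov [1] observed that this receiver benefits from multipath propagation. Delayed copies of the signal are nearly uncorrelated, so their energies add. Simulation in IEEE 802.15.4a channels gave a gain of about 5–15 dB over the strongest path. Propagation of such pulses was later studied experimentally [2].

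The argument of [1] discards the cross terms between paths, and the conditions given there are only necessary. The cross terms vary from pulse to pulse. Constant-envelope chaotic modulation [3] fixes the transmitted energy, but does not remove them.

For an independent Gaussian carrier and one fixed channel with $\ell$ paths, a relative energy error above $\varepsilon\in(0,1)$ has probability at most $2\exp(-\varepsilon^2N/8\ell)$ [4]. The resulting order $N^{-1/2}$ cannot be improved for independent chips. Deterministic signals can do better. A feedback rule that steers the sample autocovariance of a binary signal was proposed in [5]. Ultraflat $\pm1$ polynomials [6] give, for each large length, a pulse whose total received energy is almost the same in all channels of equal norm. These results do not provide a chaotic stream from which pulses of any length can be cut at any moment.

In this paper such streams are constructed, and the maximum of their entropy is estimated from both sides. The closest result known to us concerns a single echo delayed by one chip. That case reduces to dc-free coding, whose capacity was found by Chien [7]; see also [8], [9].

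The system is described in Section II, and the main result is stated in Section III. The carrier is constructed in Section IV. Its optimal entropy is estimated in Section V, and necessary conditions are derived in Section VI. Consequences for the link are given in Section VII.

## II. DCC SYSTEM WITH BINARY CHAOTIC CARRIER

The carrier is phase-keyed by chips $x_t=\pm1$. As in [1], we use discrete time; arbitrary real delays are treated in Section VII. A channel with delay spread $D\ge1$ is a vector $h\in\mathbb C^{D+1}$, and its output is $y_t=\sum_{k=0}^Dh_kx_{t-k}$.

Put $u_t=(x_t,\dots,x_{t-D})^T$. On a window $I$ of $N$ consecutive instants, the detector collects the energy

$$E_I=\sum_{t\in I}|y_t|^2=N\|h\|^2+h^*M_Ih,\qquad M_I=\sum_{t\in I}(u_tu_t^T-\mathrm{Id}).\tag{1}$$

The first term is the sum of the path energies. The second is the term neglected in [1]. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. The letters $c,C$ denote positive absolute constants.

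We call a chip sequence ***$(D,K)$-balanced*** if $\|M_I\|\le K$ for every window on which $M_I$ is defined. Equivalently,

$$\left|\frac{E_I}{N\|h\|^2}-1\right|\le\frac KN\quad\text{for all windows and all }h\neq0.\tag{2}$$

Let $W_n$ be the number of balanced words of length $n$. Since $W_{n+m}\le W_nW_m$, the limit $H=\lim n^{-1}\ln W_n$ exists. No source of balanced chips has entropy rate above $H$. The ***entropy loss*** is

$$\Delta(D,K)=\ln2-H.$$

If $H>0$, this entropy is attained by a deterministic chaotic generator. We use the standard construction of constant-slope maps [10].

Assign to a balanced word a state, consisting of its last $D$ chips and the set of matrices $M_I$ for all windows ending at its last chip. These are integer matrices of bounded norm, so there are finitely many states. The state determines which chips may follow and what the next state is. Hence balanced words correspond to paths in a finite graph. Some strongly connected component of this graph has spectral radius $\rho=e^H$. Let $(r_i)$ be its positive right eigenvector.

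Give state $i$ a half-open interval of length $r_i$. Divide it into pieces of length $r_j/\rho$, one for each edge $i\to j$. Map each piece affinely onto the interval of state $j$, and emit the chip of that edge.

Every orbit of this piecewise linear map emits a balanced sequence and has Lyapunov exponent $H$. The stationary Markov chain with edge probabilities $r_j/(\rho r_i)$ has entropy rate $H$. So do its chips, because the chips and the initial state determine the path.

## III. GUARANTEED AMPLIFICATION OF CHAOTIC RADIO PULSES IN MULTIPATH CHANNEL

For $s\in\mathbb R^D$, let $T(s)$ be the symmetric Toeplitz matrix with first row $(0,s_1,\dots,s_D)$. Let $\mathcal B=\{s:\|T(s)\|<1\}$, and let $\lambda_D$ be the first Dirichlet eigenvalue of $-\nabla^2$ on $\mathcal B$.

**Theorem.**

(a) *There are absolute constants $C_1,C_2$ such that, for all $D\ge1$ and $K\ge C_1D\ln2D$,*
$$\Delta(D,K)\le C_2D^2/K^2.$$

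(b) *For every fixed $D$,*
$$\lim_{K\to\infty}K^2\Delta(D,K)=2\lambda_D,\qquad \frac{D^2}4\le\lambda_D\le\frac{\pi^2}4(D+2)(2D+1).$$

(c) *If $K<D$, no word longer than $D$ is balanced. If $K\ge D$, then*
$$\Delta(D,K)\ge D^2/(50K^2).$$

Thus the statistical error $N^{-1/2}$ is replaced by a sure error $K/N$, while the entropy stays arbitrarily close to the binary maximum $\ln 2$. For an admissible loss $\delta\le c/\ln^2 2D$, the best $K$ is of exact order $D/\sqrt\delta$.

For $D=1$, the condition says that the running sum of $x_tx_{t-1}$ has range at most $K$. For integer $K$, Chien's formula [7] gives $\Delta=-\ln\cos\frac{\pi}{K+2}\sim\pi^2/(2K^2)$. This agrees with (b), since $\lambda_1=\pi^2/4$.

## IV. FEEDBACK GENERATION OF BALANCED CARRIER

We now prove (a). Chips are produced in frames of length $L=\lfloor K/9\rfloor$. At each frequency, the accumulated spectral error is kept between two walls by slightly coloring the next frame. Feedback on the autocovariance is the idea of [5], and barrier potentials are familiar from online vector balancing [11]. Here the feedback must also be weak enough to preserve the entropy.

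### A. Frames with prescribed correlations

For a law $Q$ on $\{\pm1\}^L$, let $\mathcal D(Q)$ be $L\ln2$ minus the entropy of $Q$.

**Lemma 1.** *Let $R$ be a symmetric $L\times L$ matrix with zero diagonal and $\|R\|\le1/4$. There is a law $Q$ on $\{\pm1\}^L$ with $\mathbb Ex=0$, $\mathbb Exx^T=\mathrm{Id}+R$ and $\mathcal D(Q)\le2\|R\|_F^2$, such that for every matrix $A$, vector $b$ and $t>0$,*

$$\mathbb P(|x^TAx-\mathbb Ex^TAx|\ge t)\le2e^{-c\min(t^2/\|A\|_F^2,\;t/\|A\|)},\qquad \mathbb P(|b^Tx|\ge t)\le2e^{-ct^2/\|b\|^2}.\tag{3}$$

*Proof.* Put $\Gamma_{ij}=\sin(\pi R_{ij}/2)$. The operator norm is submultiplicative for entrywise products, so $\|\Gamma\|\le\sinh(\pi/8)<1/2$. Take $w\sim\mathcal N(0,\mathrm{Id}+\Gamma)$ and $x=\operatorname{sign}w$. The arcsine law [12] gives the required covariance.

Taking signs does not increase relative entropy. Therefore

$$\mathcal D(Q)\le-\tfrac12\ln\det(\mathrm{Id}+\Gamma)\le\tfrac12\|\Gamma\|_F^2\le2\|R\|_F^2,$$

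where we used $\operatorname{tr}\Gamma=0$ and $g-\ln(1+g)\le g^2$ for $|g|\le1/2$.

Write $w=w'+\zeta/\sqrt2$, with independent $w'\sim\mathcal N(0,\mathrm{Id}/2+\Gamma)$ and $\zeta\sim\mathcal N(0,\mathrm{Id})$. Let $F$ be convex and 1-Lipschitz. Given $w'$, the chips are independent. By Talagrand's inequality [13], $F(x)$ is then subgaussian, with an absolute constant, about its conditional mean $f(w')$.

Differentiating the Gaussian density gives $\nabla f=\sqrt2\,\mathbb E[(F-f)\zeta\mid w']$. By Bessel's inequality, $\|\nabla f\|^2\le2\operatorname{Var}(F\mid w')\le C$. Gaussian concentration [13] applied to $f(w')$ now yields

$$\mathbb P(|F(x)-\mathbb EF(x)|\ge t)\le2e^{-ct^2}.$$

This includes the second bound in (3). Adamczak's theorem [14] states that a centered vector with this property, for all convex 1-Lipschitz $F$, satisfies the first bound. ∎

### B. Control at one frequency

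Let $\varphi(z)=-\ln(1-z^2/L^2)$ for $|z|<L$. Fix $\sigma>0$ and put $\beta=64\sigma^2$. Start from $z_0=\kappa_0=0$. Given a disturbance $\eta_{m+1}$, set

$$Y_{m+1}=z_m+\eta_{m+1},\quad z_{m+1}=\arg\min_z\Big[\varphi(z)+\frac{(Y_{m+1}-z)^2}{2\beta}\Big],\quad\kappa_{m+1}=Y_{m+1}-z_{m+1}.\tag{4}$$

This is Moreau's proximal step, and $\kappa_m$ is the correction that it requests.

**Lemma 2.** *If all $|\eta_m|\le r$, then $|Y_m|\le L+r$ and $|\kappa_m|\le r+8\sigma$. If also, conditionally on the past, $|\mathbb E\eta_m|\le\sigma^2/L$ and $\mathbb E\eta_m^4\le\sigma^4$, then*
$$\sum_{m\le n}\mathbb E\kappa_m^2\le n\beta^2/L^2.$$

*Proof.* Put $d=L-|z_m|>0$. Minimality gives $\kappa_m=\beta\varphi'(z_m)$, so $\kappa_m$ and $z_m$ have the same sign. Hence $|\kappa_m|\le\beta/d$ and $|\kappa_m|=|Y_m|-|z_m|\le r+d$. Considering $d\ge\sqrt\beta$ and $d<\sqrt\beta$ separately proves the first assertion.

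Write $\eta=\eta_{m+1}$ and $\eta'=\eta\mathbf 1\{|\eta|\le d/2\}$. Conditionally on the past,

$$|\mathbb E\eta'|\le\sigma^2/L+2\sigma^2/d\le3\sigma^2/d,\qquad\mathbb E(\eta-\eta')^2\le4\sigma^4/d^2.$$

Also $|\varphi'(z_m)|\le1/d$, and $\varphi''\le8/d^2$ within distance $d/2$ of $z_m$. Using $z_m+\eta'$ as a trial point in (4), we obtain

$$\mathbb E\Big[\varphi(z_{m+1})+\frac{\kappa_{m+1}^2}{2\beta}\Big]\le\varphi(z_m)+\frac{3\sigma^2+4\sigma^2+2\sigma^4/\beta}{d^2}\le\varphi(z_m)+\frac{8\sigma^2}{d^2}.$$

Since $1/d\le|\kappa_m|/\beta+1/L$, the last term is at most $\kappa_m^2/(4\beta)+\beta/(4L^2)$. Take full expectations, sum over $m$, and use $\varphi\ge0$. ∎

### C. The generator

For an even function $f(\theta)$ on the circle, let $\hat f(k)$ be its Fourier coefficients. Integrals over $\theta$ are normalized by $2\pi$. Let $T_n[f]$ be the $n\times n$ matrix with entries $\hat f(i-j)$ off the diagonal and zeros on it. Parseval's identity gives

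$$\|T_n[f]\|\le2\|f\|_\infty,\qquad\|T_n[f]\|_F^2\le n\|f\|_2^2.\tag{5}$$

We run (4) at every $\theta$, with $r=L/20$ and $\sigma^2=C_0LD$. The absolute constant $C_0\ge1$ is fixed below. The constant $C_1$ is chosen afterwards, large enough that in particular $L\ge20D$ and $8\sigma\le L/20$.

Suppose that $m$ frames have been produced and $\|\kappa_m\|_\infty\le L/10$. Suppose also that the last frame $x^-$, extended by zeros, satisfies

$$\|h*x^-\|^2\le2L\|h\|^2\quad\text{for all }h\in\mathbb C^{D+1}.\tag{6}$$

For $m=0$ we take $x^-=0$. The next frame is obtained in three steps.

*Step 1: coloring.* Let $F_n$ be the Fejér kernel, with coefficients $(1-|k|/n)_+$. Let $\Lambda$ be convolution with $2D(F_{2D}-F_D)$. It multiplies the $k$th coefficient by $|k|$ for $|k|\le D$, and its norm on $L^2$ and on $L^\infty$ is at most $4D$.

The Neumann series therefore solves $Lg-\Lambda g=-\kappa_m$, with $\|g\|_q\le5\|\kappa_m\|_q/(4L)$ for $q=2,\infty$. By (5), $R=T_L[g]$ has norm at most $1/4$. Draw a frame $x$ from the law $Q$ of Lemma 1.

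*Step 2: acceptance.* For $1\le k\le D$, the new frame adds $a_k+b_k$ to the running autocorrelation, where

$$a_k=\sum_{t=k+1}^Lx_tx_{t-k},\qquad b_k=\sum_{t=1}^kx_tx^-_{L+t-k}.$$

We have $\mathbb Ea_k=(L-k)\hat g(k)=-\hat\kappa_m(k)$ and $\mathbb Eb_k=0$. Thus the polynomials

$$\alpha(\theta)=2\sum_{k=1}^D(a_k+\hat\kappa_m(k))\cos k\theta,\qquad\gamma(\theta)=2\sum_{k=1}^Db_k\cos k\theta$$

have mean zero. Accept the frame if $\|\alpha\|_\infty\le L/40$ and $\|\gamma\|_\infty\le L/40$. Otherwise draw again.

*Step 3: update.* Apply (4) with $\eta_{m+1}=\alpha+\gamma$.

By Lemma 2, $\|\kappa_{m+1}\|_\infty\le L/10$. For the accepted frame,
$$\|h*x\|^2=L\|h\|^2+h^*T_{D+1}[\alpha-\kappa_m]h,$$
so (5) gives (6). Both induction hypotheses are preserved.

Let us bound the rejection probability $p$. For fixed $\theta$, $\alpha(\theta)$ is a centered quadratic form. Its matrix has entries $\cos(i-j)\theta$ for $1\le|i-j|\le D$ and zeros elsewhere. Hence $\|A\|_F^2\le2LD$ and $\|A\|\le2D$.

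Next, $\gamma(\theta)$ is linear in $x$. Its coefficients are samples of the convolution of $x^-$ with $(0,2\cos\theta,\dots,2\cos D\theta)$. By (6), their squares sum to at most $8LD$.

It follows from (3) that $2\mathbb E(\alpha+\gamma)^4\le(C_0LD)^2$ at each $\theta$, for an absolute constant $C_0$. This fixes $C_0$.

By Bernstein's inequality, the supremum of a trigonometric polynomial of degree $D$ is at most twice its maximum on $7D$ equally spaced points. So (3) also gives

$$p\le CDe^{-cL/D}\le(D/L)^2,\tag{7}$$

where the second inequality holds for $K\ge C_1D\ln2D$ with $C_1$ large.

Conditionally on acceptance, therefore, $\mathbb E\eta_{m+1}^4\le\sigma^4$. By the Cauchy–Schwarz inequality applied to the rejected event,
$$|\mathbb E\eta_{m+1}|\le2\sigma\sqrt p\le2\sigma D/L\le\sigma^2/L.$$
All hypotheses of Lemma 2 hold at every $\theta$.

### D. Balance and entropy

For $1\le k\le D$, formula (4) gives $\hat Y_{m+1}(k)=\hat Y_m(k)+a_k+b_k$, with $Y_0=0$. Thus $\hat Y_m(k)$ is the autocorrelation at lag $k$ of the first $m$ frames.

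Let $\|h\|=1$. The full convolution of $h$ with these frames has energy $mL+h^*T_{D+1}[Y_m]h$. Since $\|Y_m\|_\infty\le1.1L$, this is within $2.2L$ of $mL$. The part that arrives after time $mL$ involves only the last frame, and by (6) its energy is at most $2L$.

Hence $\mathcal E(n)=\sum_{t=1}^n|y_t|^2$ satisfies $-4.2L\le\mathcal E(mL)-mL\le2.2L$. Since $\mathcal E$ is nondecreasing,

$$-5.2L\le\mathcal E(n)-n\le3.2L\quad\text{for all }n.$$

The error on any window is at most $8.4L\le K$. Every output of the generator is balanced.

Let $Q'$ and $Q''$ be the laws of accepted and rejected frames. Their supports are disjoint, so
$$\mathcal D(Q)=(1-p)\mathcal D(Q')+p\mathcal D(Q'')-H_2(p),$$
where $H_2(p)\le2\sqrt p$ is the binary entropy. Lemma 1, (5) and (7) give

$$\mathcal D(Q')\le8\|\kappa_m\|_2^2/L+4D/L.$$

Sum this over $n$ frames by the chain rule, and apply Lemma 2 integrated over $\theta$. The entropy of the output is at most $\ln W_{nL}$, so

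$$\Delta(D,K)\le\frac{8\beta^2}{L^4}+\frac{4D}{L^2}\le\frac{C_2D^2}{K^2}.$$

This proves (a). ∎

## V. ESTIMATION OF ENTROPY LOSS AT LARGE $K$

To prove (b), we use the small-deviation method for random walks [15], together with the log-concavity argument behind the Brunn–Minkowski inequality for eigenvalues [16].

Let $v_t=(x_{t-1},\dots,x_{t-D})^T$ and $S(n)=\sum_{t=1}^nx_tv_t$. For $I=(n,n']$, corresponding entries of $M_I$ and $T(S(n')-S(n))$ differ by at most $2D$ boundary terms. Therefore

$$\|M_I-T(S(n')-S(n))\|\le2D^2.\tag{8}$$

Up to this additive constant, balance means that the path $S$ has diameter at most $K$ in the norm with unit ball $\mathcal B$.

Now let the chips be independent and fair, so that $\Delta$ is the decay rate of the probability of balance. Then $S$ is a martingale with bounded increments, and $n^{-1}\sum_{t\le n} v_tv_t^T\to\mathrm{Id}$. By the martingale invariance principle, $S(\lfloor K^2t\rfloor)/K$ converges to standard Brownian motion $B$ in $\mathbb R^D$. This holds for each of the finitely many choices of the initial $D$ chips.

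We also use the eigenfunction expansion of killed Brownian motion. For nonempty open $U\subset a\mathcal B$,

$$\mathbb P_s\big(B[0,\tau]\subset a\mathcal B,\ B(\tau)\in U\big)=e^{-\lambda_D\tau/(2a^2)}\Big(\psi(s)\int_U\psi+o(1)\Big)\tag{9}$$

as $\tau\to\infty$, uniformly for $s$ in compact subsets of $a\mathcal B$. Here $\psi>0$ is the normalized first eigenfunction of $a\mathcal B$.

*Upper estimate.* Take $a<1/2$ and $U=(a/2)\mathcal B$. The event in (9) is open and $\bar U$ is compact. So for large $\tau$, and then large $K$, the rescaled walk has the corresponding probability at least $q\,e^{-\lambda_D\tau/(2a^2)}$. This is uniform over starting points in $\bar U$ and over initial chips, and $q>0$ does not depend on $\tau$.

Repeat the event on consecutive blocks of $\lfloor K^2\tau\rfloor$ chips. The path then has diameter at most $2aK\le K-2D^2$, so the word is balanced. Consequently
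$$\limsup_{K\to\infty} K^2\Delta\le\frac{\lambda_D}{2a^2}+\frac{\ln(1/q)}{\tau}.$$
Letting $\tau\to\infty$ and $a\uparrow1/2$ gives $\limsup K^2\Delta\le2\lambda_D$.

*Lower estimate.* Take $1<b<2a$. For large $K$, a balanced word has rescaled diameter at most $b$ on every block. This event is closed, so conditioning block by block gives

$$\liminf_{K\to\infty} K^2\Delta\ge-\tau^{-1}\ln\mathbb P(\operatorname{diam}B[0,\tau]\le b).\tag{10}$$

Every set that contains $0$ and has diameter at most $b$ lies in one of finitely many fixed compact convex sets $A$ of diameter less than $2a$. To obtain these sets, take a fine finite net of $b\bar{\mathcal B}$, and use convex hulls of small closed neighborhoods of suitable subsets of the net.

Wiener measure is symmetric and log-concave [16]. Hence

$$\mathbb P(B[0,\tau]\subset A)\le\mathbb P\big(B[0,\tau]\subset\tfrac12(A-A)\big)\le\mathbb P(B[0,\tau]\subset a\mathcal B).$$

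Insert this and (9) into (10). Letting $\tau\to\infty$ and $a\downarrow1/2$ gives $\liminf K^2\Delta\ge2\lambda_D$.

*Size of $\lambda_D$.* The first column of $T(s)$ shows that $\mathcal B$ lies in the Euclidean unit ball. For smooth $f$ supported there,
$$D\|f\|_2^2=-2\int f\,s\cdot\nabla f\,ds\le2\|f\|_2\|\nabla f\|_2.$$
Thus $\lambda_D\ge D^2/4$.

For the other bound, put $J=2D+1$. The matrix $T(s)$ is a principal submatrix of a circulant with eigenvalues $Z_j(s)=2\sum_{k=1}^Ds_k\cos(2\pi jk/J)$, $0\le j\le D$. So $\mathcal B$ contains the set $\{\max_j|Z_j|<1\}$.

Add to every $Z_j(B)$ the same process $\sqrt2B_0$, where $B_0$ is an independent standard Brownian motion. By Anderson's inequality, this cannot increase the probability that all of them stay in $(-1,1)$. The resulting processes are independent Brownian motions, with variance rate $2J$ for $j=0$ and $J$ for the other $j$. Their joint survival probability decays at rate $\pi^2(D+2)J/8$. Hence $\lambda_D/2\le\pi^2(D+2)J/8$, which completes the proof of (b). ∎

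## VI. CONDITIONS NECESSARY FOR GUARANTEED AMPLIFICATION

Let us prove (c). Adding one instant to a window changes $M_I$ by $u_tu_t^T-\mathrm{Id}$, whose norm is $D$. This proves the first assertion. It also shows that the order $1/N$ in (2) cannot be improved for any binary carrier.

Let $K\ge D$. We may assume $H>0$, and take the stationary balanced process of entropy $H$ from Section II. Put
$$m_t=\mathbb E[x_t\mid x_{t-1},x_{t-2},\dots],\qquad \mu=\mathbb Em_t^2.$$
Since $H_2((1+m)/2)\le\ln2-m^2/2$, we have $\Delta\ge\mu/2$. It suffices to show that $\mu\ge D^2/(25K^2)$, so we may assume $\mu\le1/25$.

On a window $I$ of length $N$, write

$$\sum_{t\in I}(x_t-m_t)v_t=\sum_{t\in I}x_tv_t-\sum_{t\in I}m_tv_t.$$

The left side is a sum of martingale differences, with mean square $ND(1-\mu)$. The first sum on the right is part of a column of $M_I$, so its norm is at most $K$. Balance also gives $\|\sum v_tv_t^T\|\le N+K$, so the second sum has mean square at most $(N+K)N\mu$. Therefore

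$$\sqrt{ND(1-\mu)}\le K+\sqrt{(N+K)N\mu}.$$

Choose $N=\lceil5K^2/D\rceil$. Then $K\le\sqrt{ND/5}$ and $N+K\le7K^2/D$. It follows that

$$\mu\ge\frac{(\sqrt{0.96}-\sqrt{0.2})^2}{7}\,\frac{D^2}{K^2}\ge\frac{D^2}{25K^2}.$$

This proves (c). ∎

Whether a given generator is balanced can be read from its periodic orbits, as for spectral-null codes [9]. Let the generator be described by a finite strongly connected graph whose states determine the last $D$ chips. It is balanced for some $K$ if and only if every cycle has zero periodic autocorrelation at lags $1,\dots,D$.

Indeed, any path decomposes into cycles and one simple path. If cycles contribute nothing to $S$, then $S$ is bounded and (8) applies. Conversely, repeating a cycle with nonzero contribution makes $S$ unbounded.

In particular, an orbit of period at most $D$ excludes balance. The Bernoulli, tent and logistic maps have fixed points, so their chip streams admit no finite $K$.

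## VII. EFFECT OF GUARANTEED AMPLIFICATION ON LINK PERFORMANCE

Let the modulator cut a pulse of $N$ chips from a balanced stream at an arbitrary moment. As in [1], the receiver integrates over the pulse position only. Gating affects just the first $D$ output samples. By (2), the collected energy is at least $(N-D-K)\|h\|^2$. The gain over the strongest path therefore satisfies

$$MG\ \ge\ \Big(1-\frac{D+K}{N}\Big)G,\qquad G=\frac{\sum_k|h_k|^2}{\max_k|h_k|^2},\tag{11}$$

for every pulse and every channel. No carrier can guarantee more than $G$, because the total energy of any pulse, averaged over independent uniform path phases, equals $N\|h\|^2$.

For comparison, take independent chips and $h=(1,-1)/\sqrt2$, for which $G=2$. The energy in (1) has standard deviation $\sqrt N$. A pulse of equal chips has $MG=1/N$, so the worst-case gain tends to zero as pulses lengthen. With a balanced carrier it tends to $2$.

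Suppose that the guard interval is at least $D$ chips and that the noise samples are white Gaussian. The detector statistic for symbol "0" does not depend on the channel. For symbol "1" it is noncentral $\chi^2$, and it increases stochastically with the collected energy.

Hence, at every threshold and noise level, the error probability is at most that of the strongest path alone with its power multiplied by the right side of (11), provided $N>D+K$. This comparison involves no Gaussian approximation of the cross terms and no averaging over pulses.

The path delays need not be multiples of the chip duration $T_c$. Let $f(t)$ be the channel response to one chip, supported in $[0,(D+1)T_c)$. For each $s\in[0,T_c)$, apply (2) to the taps $h_k=f(s+kT_c)$, and integrate over $s$. For any window of duration $T_S$ we obtain

$$\Big|E-\frac{T_S}{T_c}\int|f|^2dt\Big|\le(K+1)\int|f|^2dt.$$

The extra unit accounts for rounding the number of samples. For rectangular chips and delays at least $T_c$ apart, $\int|f|^2dt$ is exactly the sum of the path energies per chip.

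The result has limits. It makes the gain $G$ certain, but does not raise it. Bound (11) is informative only for $N>D+K$, so it does not cover pulses comparable in length to the delay spread. We have not evaluated $C_1$ and $C_2$, and we have no matching construction for $D\le K<C_1D\ln2D$. Finally, the interval map of Section II may have very many pieces. The procedure of Section IV avoids listing them, but takes a Gaussian source as input.

## VIII. CONCLUSIONS

Multipath amplification can be made a property of every chaotic radio pulse. With a balanced constant-envelope carrier, the ordinary envelope detector collects the sum of the path energies with relative error $O(1/N)$. This holds simultaneously in all channels of a given delay spread, and the order $1/N$ is optimal.

The entropy given up for this guarantee is of exact order $D^2/K^2$ whenever $K\ge C_1D\ln2D$. As $K\to\infty$, it is asymptotic to $2\lambda_D/K^2$, which extends the classical law for dc-free codes from one running sum to all $D$ running autocorrelations.

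## REFERENCES

[1] Yu. V. Andreyev, A. S. Dmitriev, A. V. Kletsov, "Multipath amplification of chaotic radio pulses and UWB communications," arXiv:0811.2306, 2008.

[2] L. V. Kuzmin, A. V. Grinevich, M. D. Ushakov, "An experimental investigation of the multipath propagation of chaotic radio pulses in a wireless channel," *Tech. Phys. Lett.*, vol. 44, pp. 726–729, 2018.

[3] G. Kolumbán, M. P. Kennedy, Z. Jákó, G. Kis, "Chaotic communications with correlator receivers: theory and performance limits," *Proc. IEEE*, vol. 90, pp. 711–732, 2002.

[4] B. M. Sanandaji, T. L. Vincent, M. B. Wakin, "Concentration of measure inequalities for Toeplitz matrices with applications," arXiv:1112.1968.

[5] C. R. Rojas, J. S. Welsh, G. C. Goodwin, "A receding horizon algorithm to generate binary signals with a prescribed autocovariance," *Proc. American Control Conf.*, 2007.

[6] OpenAI, "Ultraflat real Littlewood polynomials," preprint, github.com/openai/math, 2026.

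[7] T. M. Chien, "Upper bound on the efficiency of dc-constrained codes," *Bell Syst. Tech. J.*, vol. 49, 1970.

[8] J. Justesen, "Information rates and power spectra of digital codes," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

[9] B. H. Marcus, P. H. Siegel, "On codes with spectral nulls at rational submultiples of the symbol frequency," *IEEE Trans. Inf. Theory*, vol. 33, 1987.

[10] W. Parry, "Symbolic dynamics and transformations of the unit interval," *Trans. Amer. Math. Soc.*, vol. 122, 1966.

[11] N. Bansal, J. Spencer, "On-line balancing of random inputs," *Random Struct. Algorithms*, vol. 57, 2020.

[12] J. H. Van Vleck, D. Middleton, "The spectrum of clipped noise," *Proc. IEEE*, vol. 54, 1966.

[13] M. Ledoux, *The Concentration of Measure Phenomenon*, AMS, 2001.

[14] R. Adamczak, "A note on the Hanson–Wright inequality for random vectors with dependencies," *Electron. Commun. Probab.*, vol. 20, 2015; arXiv:1409.8457.

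[15] A. A. Mogul'skii, "Small deviations in a space of trajectories," *Theory Probab. Appl.*, vol. 19, 1974.

[16] H. J. Brascamp, E. H. Lieb, "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation," *J. Funct. Anal.*, vol. 22, 1976.
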